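\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsfonts,mathtools}
\usepackage{jheppub}
\usepackage[T1]{fontenc}

\newcommand{\nn}{\nonumber}
\newcommand{\hh}{\mathfrak h}
\newcommand{\ttt}{\mathfrak t}
\newcommand{\FF}{\mathcal F}
\newcommand{\TT}{\mathcal T}
\newcommand{\RR}{\mathbb R}

\title{Tuning the Unruh Effect with a Regular Horizon: Allowed Temperatures and the Energy Cost of Cooling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
Kappa-Rindler vacua give an accelerated detector the temperature $\kappa T_U$, but for $\kappa\neq1$ they are singular on the horizon and have infinite energy. We determine how far the temperature can be tuned with nonsingular states, for a free scalar field of any mass in any dimension. A globally Hadamard state can be exactly thermal at $\kappa T_U$ along the whole worldline if and only if $\kappa\ge1$. Apart from the massless field in two dimensions, we also classify all stationary responses: they are precisely the Unruh response plus classical noise. No symmetry of the state and no condition at infinity is assumed. Colder baths can be produced for any finite proper time $\TT$, and the least energy that achieves this is of exact order $e^{a\TT/2}$. For unitary two-dimensional conformal field theories, interacting or free, we find in closed form the least energy that reproduces the kappa vacuum on the detector's causal diamond.
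}

\begin{document}
\maketitle
\flushbottom

\section{Introduction}
\label{sec:intro}

An observer with constant proper acceleration $a$ finds the Minkowski vacuum to be thermal at $T_U=a/2\pi$ \cite{Fulling,Davies,Unruh}. The operational meaning of this statement is supplied by the Unruh--DeWitt (UDW) detector \cite{Unruh,DeWitt,UnruhWald}, whose transition probabilities depend only on the field correlations along its worldline. One may therefore try to change the temperature by changing the state of the field, with the trajectory held fixed.

Azizi \cite{Azizi} showed that this can be done for the massless scalar in $1+1$ dimensions. In the kappa-Rindler vacuum of Ref.~\cite{AziziJHEP}, the detector responds thermally at $T_\kappa=\kappa T_U$ for any $\kappa>0$. Related plane-wave vacua and their moving-mirror realizations have since been studied in the same two-dimensional setting \cite{AziziPW,AziziMirror}. Inside one wedge, the kappa-Rindler vacua are Kubo--Martin--Schwinger (KMS) states for the boosts, and such states are also known in four dimensions \cite{Dowker,Kay,Moschella,BV}.

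For $\kappa\ne1$ all these boost-KMS states are singular on the horizon. In two dimensions the energy flux is $(\kappa^2-1)/(48\pi u^2)$, which is not integrable at $u=0$. Regularity is known to select $T_U$ when the state is in equilibrium throughout the wedge \cite{HNS}, or is quasifree and boost invariant \cite{KayWald}. It is also known that excitations within the Minkowski Fock space do not change the late-time temperature \cite{DBM,BV}. These results do not decide what a detector can see in a general regular state. Such a state need not be boost invariant, and it may contain radiation that keeps arriving from infinity.

We settle this question for a free scalar field of mass $m\ge0$ in $d\ge2$ spacetime dimensions.
\begin{itemize}
\item \textbf{Heating.} For every $\kappa\ge1$ there is a state, Hadamard on all of Minkowski space, whose correlation functions on the entire worldline are exactly thermal at $\kappa T_U$.
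\item \textbf{No lasting cooling.} For $\kappa<1$ there is no such state, even asymptotically. If $(d,m)\ne(2,0)$, the late-time response in every Hadamard state is at least the vacuum response. This leads to a classification of all stationary responses.
\item \textbf{Cooling for a finite time.} Every $\kappa>0$ can be realized for a proper time $\TT$, to any accuracy, by a Hadamard state of finite energy. The least energy needed for cooling is bounded above and below by constants times $e^{a\TT/2}$.
\item \textbf{Exact realizations.} In two-dimensional conformal field theory we compute the least energy that reproduces the kappa vacuum exactly on a causal diamond. We also construct exact finite-energy realizations along a worldline segment for the massless field in $3+1$ dimensions.
\end{itemize}

The lower bounds combine two existing ideas. One is the scaling toward the horizon used by Fredenhagen and Haag \cite{FH90} and by Kay and Wald \cite{KayWald}. The other is the commutator argument behind the noise limit of a linear amplifier \cite{Caves}, whose relation to horizon radiation is described in Ref.~\cite{UnruhAmp}. Combining them removes the need for any assumption at infinity. The conformal calculation uses the quantum energy inequality of Flanagan \cite{Flanagan} and of Fewster and Hollands \cite{FewsterHollands}. We apply it with weights that are constant outside an interval, as Braunstein and Wang \cite{BW} did to bound the modular energy.

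Section~\ref{sec:response} sets up the detector and the kappa vacua in any dimension. Section~\ref{sec:hot} constructs the hot states, and Section~\ref{sec:floor} proves the lower bound and the classification. Section~\ref{sec:cost} treats the energy cost of cooling, and Section~\ref{sec:exact} gives the exact conformal results. We conclude in Section~\ref{sec:conclusion}. Two calculations are placed in the appendices.

\section{The Detector Response in Any Dimension}
\label{sec:response}

\subsection{Notation and setup}

We use coordinates $(t,x,y)$ with $y\in\RR^{d-2}$, and put $u=t-x$, $v=t+x$. We work in natural units and set $a=1$, restoring $a$ in the main results. The worldline is
\begin{equation}
u=-e^{-\tau},\qquad v=e^{\tau},\qquad y=0 .
\end{equation}
We call $(d,m)=(2,0)$ the \emph{chiral case} and all other cases \emph{generic}. In the generic case $\Phi(\tau)$ is the field on the worldline. In the chiral case only derivatives of the field are observables, and $\Phi(\tau)$ stands for the proper-time derivative, as in Ref.~\cite{Azizi}.

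In the generic case, write the momentum as $k=(M\cosh\theta,M\sinh\theta,p)$ with $M^2=m^2+p^2$. The one-particle space is
\begin{equation}
\hh=L^2(\RR,d\theta;\ttt),\qquad
\ttt=L^2\Big(\RR^{d-2},\frac{d^{d-2}p}{4\pi(2\pi)^{d-2}}\Big).
\end{equation}
In the chiral case $\ttt=\mathbb C^2$ with weight $1/4\pi$. Its components are the right and left movers, with $k^0=e^{\theta}$ and $k^0=e^{-\theta}$ respectively. Boosts act by $(U_sh)(\theta)=h(\theta-s)$. The boost frequency $\Omega$ is introduced through $\tilde h(\Omega)=(2\pi)^{-1/2}\int d\theta\,e^{i\Omega\theta}h(\theta)$.

For $h\in\hh$ let $\Phi[h]=\hat a(h)+\hat a^\dagger(h)$, where $[\hat a(h),\hat a^\dagger(h')]=\langle h,h'\rangle$. A compactly supported source $j$ gives
\begin{equation}
\Phi(j)=\hat a^\dagger(\psi_j)+\hat a(\psi_{\bar j}),\qquad \psi_j(k)=\int d^dx\,j(x)\,e^{ik\cdot x}.
\end{equation}

A state is \emph{Hadamard} if its two-point function $W$ differs from the vacuum one, $W_1$, by a function that is smooth for all pairs of spacetime points. In the chiral case this refers to the derivatives of the field. We do not restrict the growth of $W-W_1$ at infinity.

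We will use sources on the worldline and on a null plane, for which $\psi_j\in\hh$. Mollifying such a source multiplies $\psi_j$ by a bounded factor that tends to one. The positivity of a Hadamard two-point function therefore extends to these sources.

\subsection{The interaction Hamiltonian}

A detector with gap $\omega$, switched on around the proper time $s$, couples to the field through
\begin{equation}
\hat H_{\rm int}(\tau)=g_0\,\chi(\tau-s)\,\Phi(\tau)\big(\hat\sigma^\dagger e^{i\omega\tau}+\hat\sigma e^{-i\omega\tau}\big),
\end{equation}
where $\chi\neq0$ is real, smooth and compactly supported. Put $f(\tau)=\chi(\tau)e^{i\omega\tau}$ and $\hat A_s=\int d\tau\,f(\tau-s)\Phi(\tau)$. To leading order, the excitation and decay probabilities are $g_0^2$ times
\begin{equation}
\FF(s)=\langle\hat A_s^\dagger\hat A_s\rangle,\qquad \FF(s)+C=\langle\hat A_s\hat A_s^\dagger\rangle .
\end{equation}
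The commutator $C=\|\psi_{\bar f}\|^2-\|\psi_f\|^2$ depends neither on the state nor on $s$. When $\omega>0$ and $C>0$, the detailed-balance temperature $T$ is defined by $e^{-\omega/T}=\FF/(\FF+C)$. It increases with $\FF$, so lowering the temperature means lowering $\FF$.

On the worldline, $k\cdot x=M\sinh(\tau-\theta)$ in the generic case. The integral representation of the Macdonald function gives
\begin{equation}
\tilde\psi_f(\Omega)=e^{\pi\Omega/2}\,\hat f(\Omega)\,b(\Omega),\qquad
\hat f(\Omega)=\int d\tau\,f(\tau)e^{i\Omega\tau},
\label{eq:psi}
\end{equation}
with $b(\Omega)=\sqrt{2/\pi}\,K_{i\Omega}(M)$. In the chiral case \eqref{eq:psi} holds with $b(\Omega)=(2\pi)^{-1/2}\big(\Gamma(1+i\Omega),-\Gamma(1-i\Omega)\big)$. Define
\begin{equation}
\rho(\Omega)=4\pi\sinh(\pi\Omega)\,\|b(\Omega)\|_\ttt^2,\qquad
\sigma_\kappa(\Omega)=\frac{\rho(\Omega)}{1-e^{-2\pi\Omega/\kappa}} .
\end{equation}
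The function $\rho$ is odd, and positive for almost every $\Omega>0$. It equals $\Omega$ in the chiral case and $\Omega/2\pi$ for $(d,m)=(4,0)$. The vacuum spectrum on the worldline is $\sigma_1$.

\subsection{The kappa vacua}

Let $J$ be the antiunitary involution $(Jh)(\theta,p)=\overline{h(\theta,-p)}$, which reverses $\Omega$. We use the Bogoliubov coefficients of Refs.~\cite{Azizi,AziziJHEP},
\begin{equation}
\alpha(\Omega)=\frac{\sinh\big[\frac{\pi|\Omega|}{2}(1+\frac1\kappa)\big]}{\sqrt{\sinh(\pi\Omega)\sinh(\pi\Omega/\kappa)}},\qquad
\beta(\Omega)=\frac{\sinh\big[\frac{\pi|\Omega|}{2}(1-\frac1\kappa)\big]}{\sqrt{\sinh(\pi\Omega)\sinh(\pi\Omega/\kappa)}} .
\end{equation}
For $\kappa>0$ both are real, even and bounded, and $\beta$ decays exponentially. Since $\alpha^2-\beta^2=1$, the real-linear map $S_\kappa=\alpha+\beta J$ preserves $\operatorname{Im}\langle\cdot,\cdot\rangle$. Hence
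\begin{equation}
\big\langle e^{i\Phi[h]}\big\rangle_\kappa=e^{-\|S_\kappa h\|^2/2}
\label{eq:kappastate}
\end{equation}
defines a Gaussian state for every $d$ and $m$.

For real $f$, Eq.~\eqref{eq:psi} gives $J\psi_f=e^{-\pi\Omega}\psi_f$. Expanding the hyperbolic functions, one finds
\[
(\alpha+e^{-\pi\Omega}\beta)^2=\frac{1-e^{-2\pi\Omega}}{1-e^{-2\pi\Omega/\kappa}}.
\]
These two identities fix the symmetric part of the worldline Wightman function. The antisymmetric part is the commutator, and $\sigma_\kappa(\Omega)-\sigma_\kappa(-\Omega)=\rho(\Omega)$ for every $\kappa$. Thus
\begin{equation}
\boxed{\;
w_\kappa(\tau)=\int\frac{d\Omega}{2\pi}\,\sigma_\kappa(\Omega)e^{-i\Omega\tau},\qquad
\FF_\kappa=\int\frac{d\Omega}{2\pi}\,\sigma_\kappa(\Omega)|\hat f(\Omega)|^2 .\;}
\label{eq:wkappa}
\end{equation}
The relation $\sigma_\kappa(-\Omega)=e^{-2\pi\Omega/\kappa}\sigma_\kappa(\Omega)$ is the KMS condition at $\kappa T_U$. The response $\FF_\kappa$ increases strictly with $\kappa$. We write $\FF_0$ for its limit as $\kappa\to0$, which is the response in the Rindler vacuum. Equation~\eqref{eq:wkappa} is the known thermal response, and our task is to reproduce it with regular states.

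\section{Hot Baths with a Regular Horizon}
\label{sec:hot}

Let $\mu$ be an even positive measure on $\RR$ whose moments are all finite. For every $d$ and $m$ there is a centered Gaussian Hadamard state whose Wightman function on the whole worldline is
\begin{equation}
\boxed{\;w(\tau-\tau')=w_1(\tau-\tau')+\int d\mu(\Omega)\,\cos\Omega(\tau-\tau').\;}
\label{eq:noise}
\end{equation}

\paragraph{Proof.}
Let $\xi(\tau)$ be the centered real Gaussian process whose covariance is the last term of \eqref{eq:noise}. This covariance is smooth, so $\xi$ has smooth sample paths. Appendix~\ref{app:classical} constructs a continuous linear map $\xi\mapsto\varphi_\xi$ from $C^\infty(\RR)$ to smooth solutions of the field equation on all of Minkowski space. The solution $\varphi_\xi$ equals $\xi$ on the worldline; in the chiral case its $\tau$-derivative does.

Average the coherent states with amplitudes $\varphi_\xi$ over $\xi$. The result is a centered Gaussian state with
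\begin{equation}
W(x,x')=W_1(x,x')+\mathbb E\big[\varphi_\xi(x)\varphi_\xi(x')\big].
\end{equation}
On a compact set, each derivative of $\varphi_\xi$ is bounded by a continuous seminorm of $\xi$, and such seminorms have finite second moments. The last term is therefore smooth. Restricting to the worldline gives \eqref{eq:noise}.\hfill$\square$

\medskip
For $\kappa\ge1$, choose $d\mu=(\sigma_\kappa-\sigma_1)\,d\Omega/2\pi$. The density
\begin{equation}
\sigma_\kappa-\sigma_1=|\rho(\Omega)|\left[\frac{1}{e^{2\pi|\Omega|/\kappa}-1}-\frac{1}{e^{2\pi|\Omega|}-1}\right]
\end{equation}
is even and nonnegative. For $\Omega>0$ it is the tempered density $\sigma_1$ times a bounded, exponentially decaying function, so all its moments are finite. We obtain $w=w_\kappa$. Both this state and the kappa vacuum are centered and Gaussian, so all their worldline $n$-point functions coincide.

\section{The Unruh Response as a Lower Bound}
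\label{sec:floor}

\subsection{Fields on the horizon}

Put $q=(k^0+k^1)/2$, and let $P$ project onto $q>0$. In the generic case $P=1$, and in the chiral case $P$ selects the right movers. By \eqref{eq:psi},
\begin{equation}
\|P\psi_f\|^2=\eta\,\FF_1,\qquad
\eta=\begin{cases}1&\text{in the generic case},\\ 1/2&\text{in the chiral case}.\end{cases}
\end{equation}

For real $g\in C_c^\infty(\RR^{d-1})$, define a field on the null plane $v=0$ by
\begin{equation}
\Phi[\psi_g]=\int du\,dy\,g(u,y)\,\partial_u\Phi\big|_{v=0},\qquad
\psi_g=iq\int du\,dy\,g(u,y)\,e^{iqu-ip\cdot y}.
\end{equation}
Since $d\theta=dq/q$, the vector $\psi_g$ is normalizable. These vectors have two properties.

First, they are dense in $P\hh$, even though $g$ is real. To see this, take a smooth function $h(q,p)$ with compact support in $q>0$. Extend $h/(iq)$ to $q<0$ by complex conjugation under $(q,p)\to(-q,-p)$. Its inverse Fourier transform is a real Schwartz function, which can be approximated in the Schwartz topology by functions of compact support.

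Second, $U_s\psi_g=\psi_{g_s}$ with $g_s(u,y)=g(e^su,y)$. For $s\ge0$ the supports of $g_s$ stay in a fixed bounded set, and $\|g_s\|_{L^1}=e^{-s}\|g\|_{L^1}$. In a Hadamard state, $\partial_u\partial_{u'}(W-W_1)$ is bounded on that set. Therefore
\begin{equation}
\big\langle\Phi[U_s\psi_g]\,\Phi[U_s\psi_{g'}]\big\rangle=\langle\psi_g,\psi_{g'}\rangle+O(e^{-2s}).
\label{eq:scaling}
\end{equation}

\subsection{The late-time bound}

Density does not allow us to replace $\psi_g$ by $\psi_f$ in \eqref{eq:scaling}, because the error is not uniform in $g$. Indeed, Section~\ref{sec:hot} shows that the resulting statement would be false. The commutator, however, is continuous in the norm of $\hh$ in every state, and it yields a one-sided bound. For every Hadamard state, gap and switching function,
\begin{equation}
\boxed{\;\liminf_{s\to\pm\infty}\FF(s)\;\ge\;\eta\,\FF_1 .\;}
\label{eq:floor}
\end{equation}

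\paragraph{Proof.}
For any $\hat B$ linear in the field, apply the Cauchy--Schwarz inequality to $\langle\hat B\hat A_s\rangle$ and $\langle\hat A_s\hat B\rangle$. This gives
\begin{equation}
\big|[\hat B,\hat A_s]\big|\le
\sqrt{\langle\hat B\hat B^\dagger\rangle\,\FF(s)}+\sqrt{\langle\hat B^\dagger\hat B\rangle\,(\FF(s)+C)} .
\label{eq:CS}
\end{equation}
Let $e=P\psi_f/\|P\psi_f\|$ and fix $\delta>0$. Choose real $g,g'$ with $\|\psi_g-e\|\le\delta$ and $\|\psi_{g'}-ie\|\le\delta$. Then
\begin{equation}
\hat B_s=\tfrac12\big(\Phi[U_s\psi_g]+i\Phi[U_s\psi_{g'}]\big)
=\hat a\big(U_s(e+e')\big)+\hat a^\dagger(U_se''),
\end{equation}
where $\|e'\|,\|e''\|\le\delta$. The commutator $[\hat B_s,\hat A_s]$ is independent of $s$. It differs from $\|P\psi_f\|$ by at most $\delta(\|\psi_f\|+\|\psi_{\bar f}\|)$. By \eqref{eq:scaling},
\[
\langle\hat B_s\hat B_s^\dagger\rangle\to\|e+e'\|^2,\qquad
\langle\hat B_s^\dagger\hat B_s\rangle\to\|e''\|^2 .
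\]
If $\FF(s)$ tends to a finite value $\FF_\infty$ along a sequence $s\to+\infty$, then \eqref{eq:CS} yields
\begin{equation}
\|P\psi_f\|-\delta\big(\|\psi_f\|+\|\psi_{\bar f}\|\big)\le(1+\delta)\sqrt{\FF_\infty}+\delta\sqrt{\FF_\infty+C}.
\end{equation}
Letting $\delta\to0$ gives $\FF_\infty\ge\eta\FF_1$. For $s\to-\infty$, use the plane $u=0$ in the same way.\hfill$\square$

\medskip
In the generic case the proof applies to any compactly supported source carried along by the boosts. It therefore also covers spatially extended detectors.

\subsection{Classification of stationary responses}

In the generic case, \emph{a translation-invariant $w$ is the worldline Wightman function of a Hadamard state if and only if it has the form \eqref{eq:noise}}.

Sufficiency was proved in Section~\ref{sec:hot}. For necessity, note that $w-w_1$ is smooth. It is real and even because the commutator is independent of the state. Stationarity makes $\FF(s)$ constant, so the proof of \eqref{eq:floor} gives
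\[
\int d\tau\,d\tau'\,\overline{f(\tau)}\,f(\tau')\,(w-w_1)(\tau-\tau')\ge0
\]
for every test function $f$. Bochner's theorem supplies the measure $\mu$, and smoothness makes its moments finite.

For thermal responses we obtain, for every $d\ge2$ and $m\ge0$,
\begin{equation}
\boxed{\;w_\kappa\text{ is realized by a Hadamard state}\iff\kappa\ge1 .\;}
\label{eq:iff}
\end{equation}
In the generic case, $\kappa<1$ would give $\FF_\kappa<\FF_1$, contrary to \eqref{eq:floor}. In the chiral case, $\sigma_\kappa(-\omega)/\sigma_1(-\omega)\to0$ as $\omega\to\infty$ when $\kappa<1$. Fix $\omega$ so that this ratio is below $1/2$, and use the switching $\chi(\tau/L)$. Since $\FF_\kappa/L\to\sigma_\kappa(-\omega)\int\chi^2$, we have $\FF_\kappa<\FF_1/2$ for large $L$, again contrary to \eqref{eq:floor}. The same argument excludes states whose responses only approach $\FF_\kappa$ at late times.

\subsection{Beyond the two-point function}

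The decomposition into vacuum and classical noise holds for the full statistics of the field. Consider the generic case and a \emph{locally normal} state, meaning one that agrees with some Fock density matrix in each bounded region. It need not be Gaussian or Hadamard. Let $V$ be a finite-dimensional space of real sources, and suppose that
\[
Z(j)=\lim_{n\to\infty}\big\langle e^{i\Phi[U_{s_n}\psi_j]}\big\rangle,\qquad j\in V,
\]
exists along a sequence $s_n\to+\infty$. Then
\begin{equation}
\boxed{\;Z(j)=e^{-\|\psi_j\|^2/2}\,Z_{\rm cl}(j),\qquad Z_{\rm cl}\text{ positive definite on }V.\;}
\label{eq:classical}
\end{equation}
If the variances stay bounded, $Z$ is continuous and $Z_{\rm cl}$ is the characteristic function of a probability measure. The late-time field is then the vacuum field plus an independent classical random field.

\paragraph{Proof.}
Since $U_sh\to0$ weakly, matrix elements between coherent vectors show that $e^{i\Phi[U_sh]}\to e^{-\|h\|^2/2}$ weakly on Fock space. For $h=\psi_g$ and $s\ge0$, these operators belong to the von Neumann algebra of one bounded region. Their expectation values in a locally normal state therefore tend to $e^{-\|\psi_g\|^2/2}$.

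Let $\mathfrak e$ be the complex span of the $\psi_j$. By density there are real-linear maps $L_r$ from $\mathfrak e$ into the space of the $\psi_g$, with $L_re\to e$ as $r\to\infty$. Define
\[
\mathcal Z(j,e)=\lim_{r}\lim_{n}\big\langle e^{i\Phi[U_{s_n}(\psi_j+L_re)]}\big\rangle,
\]
with both limits taken along a free ultrafilter. Positivity survives these limits. Hence $\mathcal Z$ defines a state on the Weyl algebra of $V\oplus\mathfrak e$ with the form $\operatorname{Im}\langle\psi_j+e,\psi_{j'}+e'\rangle$. Its restriction to the Weyl algebra of $\mathfrak e$ is the vacuum, which is pure.

The Weyl operators labeled by $(j,-\psi_j)$ are central. For a positive central element $N$, the functional $X\mapsto\mathcal Z(NX)$ on the algebra of $\mathfrak e$ is positive and dominated by $\|N\|$ times the vacuum. Purity forces $\mathcal Z(NX)=\mathcal Z(N)\mathcal Z(X)$, and linearity extends this to all central elements. Thus $Z(j)=\mathcal Z(0,\psi_j)\,\mathcal Z(j,-\psi_j)$. The second factor is the expectation value of a unitary representation of $V$, so it is positive definite.\hfill$\square$

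\section{Particle Content and the Energy Cost of Cooling}
\label{sec:cost}

The bound \eqref{eq:floor} leaves room for cooling over a finite time. Fix a detector with $C>0$ and a target response $\FF_*$ with
\begin{equation}
\FF_0<\FF_*<\eta\,\FF_1 .
\end{equation}
In the generic case one may take $\FF_*=\FF_\kappa$ for any $0<\kappa<1$. Put $\ell=a\TT/2$. Let $\mathcal E(\TT)$ be the infimum of the mean energy over all Fock density matrices with $\FF(s)\le\FF_*$ for $|s|\le\TT/2$. The energy is measured in the rest frame of the detector at $\tau=0$. There are constants $0<E_-\le E_+<\infty$, independent of $\TT$, such that
\begin{equation}
\boxed{\;E_-\,e^{a\TT/2}\le\mathcal E(\TT)\le E_+\,e^{a\TT/2}.\;}
\label{eq:cost}
\end{equation}
We prove the two inequalities in turn.

\subsection{The lower bound}

Let $P_\lambda$ project onto $q\ge\lambda$, and write
\[
\FF_*=C\sinh^2r_*,\qquad \|P_\lambda\psi_f\|^2=C\sinh^2r_\lambda ,
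\]
with $r_*,r_\lambda\ge0$. Since $\|P_\lambda\psi_f\|^2\to\eta\FF_1$ as $\lambda\to0$, we can fix $\lambda>0$ with $r_\lambda>r_*$.

Let $e=P_\lambda\psi_f/\|P_\lambda\psi_f\|$ and $\hat B=\hat a(U_\ell e)$. For an admissible state of finite energy, write $\langle\hat B^\dagger\hat B\rangle=\sinh^2r$ with $r\ge0$. Inequality \eqref{eq:CS} at $s=\ell$ gives
\begin{equation}
\sinh r_\lambda\le\cosh r\,\sinh r_*+\sinh r\,\cosh r_*=\sinh(r+r_*).
\end{equation}
The mode $U_\ell e$ thus contains on average at least $\sinh^2(r_\lambda-r_*)$ Minkowski quanta. It is supported where $k^0\ge q\ge\lambda e^{\ell}$, so
\begin{equation}
\langle\hat H\rangle\ge\lambda\,e^{\ell}\sinh^2(r_\lambda-r_*).
\label{eq:lower}
\end{equation}
This proves the first inequality in \eqref{eq:cost}.

The particle bound has a simple relation to the kappa vacua. For a sharp gap, $\tanh r_\kappa=e^{-\pi\omega/\kappa}$, and
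\[
\sinh^2(r_1-r_\kappa)=\beta(\omega)^2 .
\]
The right side is the occupation number of the kappa vacuum at boost frequency $\pm\omega$. In the generic case, a cold kappa vacuum therefore has the smallest occupation numbers compatible with its temperature.

\subsection{The upper bound}

We keep only the quanta of the kappa vacuum that matter during the window. Let $Q$ be a finite-rank orthogonal projection on $\ttt$. Let $\Pi$ project onto $\Lambda^{-1}\le k^0\le\Lambda$, where $\Lambda=Le^{\ell}$ and $L>1$. With $X=Q\Pi$, define
\begin{equation}
\big\langle e^{i\Phi[h]}\big\rangle=\exp\Big[-\tfrac12\big(\|S_\kappa Xh\|^2+\|h\|^2-\|Xh\|^2\big)\Big].
\label{eq:trunc}
\end{equation}
This is a state, since it is the product of \eqref{eq:kappastate} with a vacuum, pulled back by the isometry $h\mapsto Xh\oplus(1-X^\dagger X)^{1/2}h$.

\paragraph{Regularity.}
The covariance differs from the vacuum one by a bounded quadratic form in $\Pi h$. The map $x\mapsto\Pi e^{ik\cdot x}$ is smooth with values in $\hh$. Hence the state is Hadamard.

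\paragraph{Energy.}
Adding the variances of $\Phi[h]$ and $\Phi[ih]$ gives $\langle\hat a^\dagger(h)\hat a(h)\rangle=\|\beta Xh\|^2$. The one-particle density operator is thus $\Pi Q\beta^2\Pi$. The operator $\beta^2$ is a convolution in $\theta$, whose kernel has the diagonal value $\nu=\int\beta^2\,d\Omega/2\pi<\infty$. At fixed transverse momentum, or fixed chirality, $\int_{k^0\le\Lambda}k^0\,d\theta\le2\Lambda$. Therefore
\begin{equation}
\langle\hat H\rangle=\operatorname{Tr}\big(k^0\,\Pi Q\beta^2\Pi\big)\le2\nu\,(\operatorname{rank}Q)\,L\,e^{\ell}.
\label{eq:upper}
\end{equation}
The mean particle number is at most $\Lambda$ times this. A regular state with finite mean particle number is a Fock density matrix \cite{Chaiken}.

\paragraph{Accuracy.}
A boost by $s$ changes $k^0$ by a factor between $e^{-|s|}$ and $e^{|s|}$, and it commutes with $Q$. For $|s|\le\ell$ it follows that
\begin{equation}
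\|(1-X)U_sh\|\le\|(1-Q)h\|+\big\|\mathbf 1_{k^0\notin[1/L,L]}\,h\big\|\equiv\epsilon(h).
\end{equation}
The variances of $\Phi[U_sh]$ in \eqref{eq:trunc} and \eqref{eq:kappastate} then differ by at most $2(1+\|S_\kappa\|^2)\|h\|\,\epsilon(h)$. For any finite set of vectors $h$, this can be made arbitrarily small by a choice of $Q$ and $L$ that does not depend on $\ell$.

Thus, for every $\kappa>0$, the response of any finite collection of detectors can be made uniformly close to $\FF_\kappa$ throughout the window. To finish, choose $\kappa>0$ with $\FF_\kappa<\FF_*$ and apply this to the real and imaginary parts of $f$. Equation~\eqref{eq:upper} gives the second inequality in \eqref{eq:cost}.\hfill$\square$

\section{Exact Finite-Time Realizations for Conformal Fields}
\label{sec:exact}

\subsection{The least energy in two dimensions}

Consider a unitary conformal field theory that satisfies the axioms of Ref.~\cite{FewsterHollands}, with a conformally invariant vacuum and both central charges equal to $c$. Following the mapping property in Ref.~\cite{Azizi}, define its kappa state on the wedge by pulling back the vacuum along
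\[
(u,v)\mapsto\big(-(-u)^\kappa,\;v^\kappa\big).
\]
This map turns a boost by $s$ into a boost by $\kappa s$. The state is therefore KMS at $\kappa T_U$, by the Bisognano--Wichmann theorem \cite{BisWich}.

The causal diamond of the segment $|\tau|\le\ell$ is given by $v\in I$ and $-u\in I$, where $I=[e^{-\ell},e^{\ell}]$. Let $\mathcal E_\diamond$ be the infimum of the energy over states that coincide with the kappa state in this diamond. We allow all vectors in the standard domain $\mathcal D$ of Ref.~\cite{FewsterHollands}, and their finite mixtures. For every $\kappa>0$,
\begin{equation}
\boxed{\;
\mathcal E_\diamond=\frac{c\,a}{12\pi}\left[(1+\kappa^2)\sinh\ell-2\kappa\,\frac{\cosh\ell\,\cosh\kappa\ell-1}{\sinh\kappa\ell}\right],\qquad \ell=\frac{a\TT}{2}.\;}
\label{eq:exact}
\end{equation}

\paragraph{Proof.}
The two chiralities contribute equally, so consider the stress tensor $\Theta(v)$ of one of them. We use two results of Ref.~\cite{FewsterHollands}.

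First, let $F$ be a diffeomorphism of the line that extends smoothly to the circle, and write $F'=z^{-2}$. The pullback of the vacuum by $F$ is a vector in $\mathcal D$, and the Schwarzian transformation law gives
\begin{equation}
\langle\Theta\rangle=\frac{c}{12\pi}\frac{z''}{z}.
\label{eq:schwarz}
\end{equation}
Second, every state in $\mathcal D$ obeys
\begin{equation}
\int dv\,z^2\langle\Theta\rangle\ge-\frac{c}{12\pi}\int dv\,z'^2
\label{eq:QEI}
\end{equation}
whenever $z\ge0$ and $z^2$ is a Schwartz function. On $\mathcal D$ one has $\langle\Theta\rangle=O(v^{-4})$. By mollifying and inserting a slowly varying cutoff, \eqref{eq:QEI} extends to positive, continuous, piecewise smooth $z$ that are constant outside an interval \cite{BW}.

In the kappa state, \eqref{eq:schwarz} gives $\langle\Theta\rangle=(c/12\pi)\mathcal V$ on $I$, with $\mathcal V=(\kappa^2-1)/4v^2$. Let $z$ solve
\begin{equation}
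z''=\mathcal Vz\quad\text{on }I,\qquad z(e^{\pm\ell})=1,
\label{eq:Hill}
\end{equation}
and set $z=1$ outside $I$. Appendix~\ref{app:Hill} shows that $z>0$. Split $1=z^2+(1-z^2)$, where the second term is supported in $I$. For every admissible state, \eqref{eq:QEI} gives
\begin{equation}
\frac{12\pi}{c}\int dv\,\langle\Theta\rangle
\ge\int_Idv\,\big[(1-z^2)\mathcal V-z'^2\big]
=\int_I\mathcal V\,dv-\big[z'\big]_{e^{-\ell}}^{e^{\ell}}\equiv D .
\label{eq:D}
\end{equation}

To approach this value, choose smooth positive functions $z_n$ with four properties:
\begin{itemize}
\item $z_n=z$ on $I$;
\item $z_n=1$ outside a bounded set;
\item $(\ln z_n)'\to(\ln z)'$ in $L^2$;
\item $\int(z_n^{-2}-1)\,dv=0$.
\end{itemize}
The first three are obtained by rounding the corners of $z$ just outside $I$. The fourth is enforced by adding a distant bump of width $n$ and height $O(1/n)$, whose derivative tends to zero in $L^2$.

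The equation $F_n'=z_n^{-2}$ then defines a diffeomorphism that is the identity outside a bounded set. On $I$ it has the same Schwarzian derivative as $v^\kappa$, so the two maps differ there by a M\"obius transformation. The vacuum is M\"obius invariant, and hence the pulled-back state is exactly the kappa state on $I$. Its energy is $c/12\pi$ times
\begin{equation}
\int dv\,\frac{z_n''}{z_n}=\int dv\,\Big(\frac{z_n'}{z_n}\Big)^2
\longrightarrow\int_Idv\,\Big(\frac{z'}{z}\Big)^2
=\int_Idv\,\Big[\mathcal V-\Big(\frac{z'}{z}\Big)'\Big]=D .
\end{equation}
Making this construction for both chiralities gives $\mathcal E_\diamond=cD/6\pi$. The value of $D$ in Appendix~\ref{app:Hill} yields \eqref{eq:exact}.\hfill$\square$

\medskip
The cost vanishes at $\kappa=1$. For $\kappa\neq1$ it behaves as
\begin{equation}
\mathcal E_\diamond\simeq\frac{c\,a}{144\pi}(\kappa^2-1)^2\ell^3\quad(\ell\to0),\qquad
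\mathcal E_\diamond\simeq\frac{c\,a}{24\pi}(\kappa-1)^2e^{\ell}\quad(\ell\to\infty).
\end{equation}
Heating is expensive here too, because the state is prescribed throughout the diamond.

\subsection{The massless field in four dimensions}

For $(d,m)=(4,0)$ and any $\kappa>0$, there is a Fock vector of energy $O(e^{a\TT/2})$ whose correlation functions on the segment $|\tau|\le\ell$ are exactly those of the kappa vacuum.

\paragraph{Proof.}
Write $\Delta=\tau-\tau'-i0$ and $\bar\tau=(\tau+\tau')/2$. The vacuum function is $w_1=-1/[16\pi^2\sinh^2(\Delta/2)]$. This is $1/\pi$ times the two-point function of the left-moving current $\partial_\tau\Phi_L$ of the two-dimensional theory. If $\psi^L_f$ denotes the one-particle vectors of that current, $Y\psi^L_f=\sqrt\pi\,\psi_f$ defines an isometry.

Let $\mathsf P$ and $\mathsf P'$ generate the translations of $v$ and $-1/v$ in the chiral theory, so that $L_0=(\mathsf P+\mathsf P')/2$. Differentiating the vacuum two-point functions gives the worldline kernels of $\mathsf P$, $\mathsf P'$ and $Y^\dagger k^0Y$. They are, respectively,
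\begin{equation}
\frac{i\,e^{-\bar\tau}}{16\pi\sinh^3(\Delta/2)},\qquad
\frac{i\,e^{\bar\tau}}{16\pi\sinh^3(\Delta/2)},\qquad
\frac{i\cosh\bar\tau}{16\pi\sinh^3(\Delta/2)} .
\end{equation}
Thus $Y^\dagger k^0Y=L_0$ as forms on the vectors $\psi_f^L$. These vectors are dense in the form domain of $L_0$, because a positive-frequency distribution on the circle that vanishes on an arc is zero. The identity therefore holds on the whole form domain.

The second quantization of $Y$ maps a chiral vector to a four-dimensional Fock vector with energy $\langle L_0\rangle$. It preserves the worldline correlation functions, up to a factor $\pi^{-1/2}$ for each field.

Take the chiral vector to be the pullback of the vacuum by $F(v)=\operatorname{sgn}(v)\,e^{\phi(\ln|v|)}$. Here $\phi$ is smooth and odd, with $\phi'=\kappa$ for $|\tau|\le\ell$ and $\phi'=1$ for $|\tau|\ge\ell+1$. In between, $\phi'$ is a fixed positive function of $|\tau|-\ell$. The map $F$ is linear near $0$ and $\infty$, so it is smooth on the circle. It equals $v^\kappa$ on $I$, which gives the required correlation functions. It also commutes with $v\mapsto-1/v$, so $\langle\mathsf P'\rangle=\langle\mathsf P\rangle$. Equation~\eqref{eq:schwarz} with $c=1$ gives
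\begin{equation}
\langle\hat H\rangle=\frac{1}{24\pi}\int d\tau\,e^{-\tau}\Big(\frac{\phi''}{\phi'}+\phi'-1\Big)^2=O(e^{\ell}).
\end{equation}
\hfill$\square$

\medskip
For $\kappa<1$ this growth is optimal. This follows from \eqref{eq:lower}, applied to a detector switched on just before the end of the segment.

\section{Conclusion}
\label{sec:conclusion}

The tunable Unruh effect can be realized by nonsingular states in every dimension and for every mass. The range of temperatures that can be sustained indefinitely is exactly $T\ge T_U$. Lower temperatures can be held for a finite time, at an energy cost of exact order $e^{a\TT/2}$.

The asymmetry has a simple origin. Extra noise can be supplied by classical waves that arrive from infinity and are smooth at the horizon. Removing noise requires quanta in the mode into which the detector emits when it is excited, which is the mode studied by Unruh and Wald \cite{UnruhWald}. That mode is blueshifted exponentially with proper time, so its quanta must have ever higher energy.

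Several questions remain open. We have found the exact value of the energy cost only for two-dimensional diamonds. Our finite-time cold states are exact for massless fields in two and four dimensions, and accurate to any prescribed tolerance otherwise. In the chiral case we have determined the allowed temperatures, but have not classified the nonthermal spectra. Finally, the late-time bound uses the fact that the commutator is a number, and we do not know what replaces it in a general interacting theory.

\appendix

\section{A Classical Solution with Prescribed Worldline Values}
\label{app:classical}

Fix a smooth step $\vartheta$ that vanishes for $\tau\le-1$ and equals one for $\tau\ge1$, and write $\xi=\vartheta\xi+(1-\vartheta)\xi$. The reflection $t\to-t$ acts on the worldline as $\tau\to-\tau$. It therefore suffices to treat a function $\xi$ that vanishes for $\tau\le-1$. We look for a solution independent of $y$, so that the field equation is $4\partial_u\partial_v\varphi+m^2\varphi=0$.

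The entire function
\begin{equation}
R(x)=J_0(m\sqrt x)=\sum_{n\ge0}\frac{(-m^2x/4)^n}{(n!)^2}
\end{equation}
satisfies $(xR')'=-m^2R/4$ and $R(0)=1$. Given a smooth $\zeta$ that vanishes for $\tau\le-1$, put
\begin{equation}
\varphi(u,v)=\int_{-\infty}^{\ln v}d\tau'\,\zeta(\tau')\,R\big(u(v-e^{\tau'})\big)\quad(v>0),
\label{eq:Riemann}
\end{equation}
and $\varphi=0$ for $v\le0$. This function vanishes for $v\le e^{-1}$ and is smooth on the whole plane, including the horizons. The boundary term in $\partial_v\varphi$ is $\zeta(\ln v)/v$, which does not depend on $u$. Hence
\[
\partial_u\partial_v\varphi=\int^{\ln v} d\tau'\,\zeta(\tau')\,(xR')'\Big|_{x=u(v-e^{\tau'})}=-\frac{m^2}{4}\varphi .
\]

In the chiral case we take $\zeta=\xi$, which gives $\partial_\tau\varphi=\xi$ on the worldline.

In the generic case, the worldline value of \eqref{eq:Riemann} is $\int_0^\infty ds\,G(s)\zeta(\tau-s)$, where $G(s)=R(e^{-s}-1)$ and $G(0)=1$. It equals $\xi$ if and only if
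\begin{equation}
\zeta(\tau)+\int_0^\infty ds\,G'(s)\,\zeta(\tau-s)=\xi'(\tau).
\end{equation}
This is a Volterra equation of the second kind. On $[-1,\tau_0]$, the $n$th term of its Neumann series is bounded by
\[
\frac{\big[(\tau_0+1)\sup_{[0,\tau_0+1]}|G'|\big]^n}{n!}\;\sup_{[-1,\tau_0]}|\xi'| .
\]
Derivatives commute with the convolution, so the same estimate applies to each derivative. The solution $\zeta$ is thus smooth, vanishes for $\tau\le-1$, and depends linearly and continuously on $\xi\in C^\infty(\RR)$. By \eqref{eq:Riemann}, $\varphi$ depends linearly and continuously on $\xi$ as well.

\section{Evaluating the Constant \texorpdfstring{$D$}{D}}
\label{app:Hill}

With $v=e^\tau$ and $z=e^{\tau/2}\gamma(\tau)$, Eq.~\eqref{eq:Hill} becomes $\ddot\gamma=\kappa^2\gamma/4$ with $\gamma(\pm\ell)=e^{\mp\ell/2}$. The solution is
\begin{equation}
\gamma(\tau)=\cosh\frac\ell2\;\frac{\cosh(\kappa\tau/2)}{\cosh(\kappa\ell/2)}-\sinh\frac\ell2\;\frac{\sinh(\kappa\tau/2)}{\sinh(\kappa\ell/2)} .
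\end{equation}
It has at most one zero, which would be simple, and it is positive at both endpoints. Hence it is positive on $[-\ell,\ell]$.

Since $z'=e^{-\tau/2}(\dot\gamma+\gamma/2)$, the boundary term in \eqref{eq:D} is
\begin{align}
\big[z'\big]_{e^{-\ell}}^{e^\ell}&=\big[\gamma\dot\gamma\big]_{-\ell}^{\ell}-\sinh\ell\nn\\
&=\kappa\Big(\cosh^2\frac\ell2\,\tanh\frac{\kappa\ell}2+\sinh^2\frac\ell2\,\coth\frac{\kappa\ell}2\Big)-\sinh\ell\nn\\
&=\kappa\,\frac{\cosh\ell\,\cosh\kappa\ell-1}{\sinh\kappa\ell}-\sinh\ell .
\end{align}
Using $\int_I\mathcal V\,dv=\tfrac12(\kappa^2-1)\sinh\ell$, we find
\begin{equation}
\boxed{\;D=\frac{1+\kappa^2}{2}\sinh\ell-\kappa\,\frac{\cosh\ell\,\cosh\kappa\ell-1}{\sinh\kappa\ell}.\;}
\end{equation}

\end{document}
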